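\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[text={426pt,605pt}, centering]{geometry}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{mathrsfs}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assum}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newlist{propenum}{enumerate}{1}
\setlist[propenum]{label=(\roman*)}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand{\Linf}{\mathscr{L}^\infty}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\usup}{\overline{u}}
\newcommand{\uinf}{\underline{u}}

\title[The threshold theorem for the SIS model]{An Elementary Proof of the Threshold Theorem
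  for the Infinite-Dimensional SIS Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  In this article, we give a short proof of the theorem of Delmas, Dronnier and Zitt on the SIS
  equation over a measurable space of features: the infection disappears if $R_0\leq 1$, and it
  converges to a unique endemic equilibrium if $R_0>1$ and the kernel is connected. The hypotheses
  and the conclusions are the original ones. The proof uses no eigenvector, no duality and no
  theorem on compact operators. Extinction, persistence, uniqueness and convergence all come from
  one elementary lemma, in which a function is lowered on two sets of small measure.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

\subsubsection{Finitely many groups}
In an SIS (susceptible/infected/susceptible) epidemic, recovery gives no protection against a new
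infection. If the population is homogeneous, the infected proportion solves
$\dot U=(1-U)KU-\gamma U$. Starting from a positive value, it tends to $0$ when the ratio
$R_0=K/\gamma$ is at most $1$, and to $1-1/R_0$ otherwise. Lajmanovich and Yorke~\cite{LY} obtained
the same alternative for finitely many groups coupled by an irreducible matrix, with a spectral
radius in the role of $R_0$.

\subsubsection{Infinitely many groups}
Delmas, Dronnier and Zitt~\cite{DDZ} extended this result to groups indexed by an arbitrary
measurable space, with no regularity of the coefficients and no positive lower bound on the recovery
rate. Two facts which are obvious for vectors fail in that setting. A strict inequality between
positive functions need not hold with a uniform factor $\lambda>1$, and a positive function need not
dominate a small multiple of another one. The proof in~\cite{DDZ} gets around this with the spectral
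theory of positive operators. Our goal is to show that both facts can be restored by hand, after
which little remains to be done.

\subsection{The model}
Let $(\Omega,\mathscr{F})$ be a measurable space, whose points are the features of the individuals.
The data are a non-negative kernel $\kappa(x,\rd y)$, the rate of transmission from $\rd y$ to $x$,
and a measurable function $\gamma$, the rate of recovery. We write $\Linf$ for the Banach space of
bounded measurable real functions on $\Omega$ with the supremum norm $\norm{\cdot}$, $\Linf_+$ for
its non-negative elements, and $\Delta$ for those with values in $[0,1]$. Equalities and
inequalities between functions hold at every point, unless we say otherwise. Set:
\[
  Tg(x)=\int_\Omega g(y)\,\kappa(x,\rd y)
  \quad\text{and}\quad
  F(g)=(1-g)\,Tg-\gamma g.
\]
The proportion $u_t(x)$ of individuals with feature $x$ who are infected at time $t$ solves:
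\begin{equation}\label{eq:SIS}
  \partial_t u_t=F(u_t), \qquad u_0\in\Delta.
\end{equation}
As in~\cite{DDZ}, this is an ordinary differential equation in $\Linf$. An \emph{equilibrium} is a
function $g\in\Delta$ with $F(g)=0$.

\subsection{Assumptions and the basic reproduction number}
The three assumptions below are those of~\cite{DDZ}. The first one holds in the whole paper.

\begin{assum}\label{A:bounded}
  We have $\gamma>0$, $\sup_x\gamma(x)<\infty$ and $\sup_x\kappa(x,\Omega)<\infty$.
\end{assum}

\begin{assum}\label{A:density}
  We have $\kappa(x,\rd y)=k(x,y)\,\mu(\rd y)$, where $\mu$ is a finite measure and $k$ is a
  non-negative measurable function on $\Omega\times\Omega$ which satisfies, for some $q>1$:
  \begin{equation}\label{eq:Lq}
    \sup_{x\in\Omega}\int_\Omega \frac{k(x,y)^q}{\gamma(y)^q}\,\mu(\rd y)<\infty.
  \end{equation}
\end{assum}

\begin{assum}[Connectivity]\label{A:connected}
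  If $A\in\mathscr{F}$ and $A^c$ both have positive measure, then
  $\int_{A\times A^c}k(x,y)\,\mu(\rd x)\mu(\rd y)>0$.
\end{assum}

Under Assumption~\ref{A:density}, the next-generation operator $S$ is bounded on $\Linf$, and the
basic reproduction number~\cite{DHM} is its spectral radius:
\[
  Sf(x)=\int_\Omega \frac{k(x,y)}{\gamma(y)}\,f(y)\,\mu(\rd y)
  \quad\text{and}\quad
  R_0=\lim_{n\to\infty}\norm{S^n}^{1/n}.
\]
We shall often use the identity $Tg=S(\gamma g)$.

\subsection{Long time behavior of the solutions}
Here is the result to be proved.

\begin{theorem}[{\cite[Theorem~1.5]{DDZ}}]\label{th:main}
  Let Assumption~\ref{A:bounded} hold, and let $u_0\in\Delta$.
  \begin{propenum}
  \item\label{th:I} \textbf{(Well-posedness.)} Equation~\eqref{eq:SIS} has a unique solution. It is
    defined for all $t\geq0$ and stays in $\Delta$.
  \item\label{th:II} \textbf{(Extinction.)} Under Assumption~\ref{A:density}, if $R_0\leq1$, then
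    $\lim_{t\to\infty}u_t(x)=0$ for every $x\in\Omega$.
  \item\label{th:III} \textbf{(Endemic equilibrium.)} Under Assumptions~\ref{A:density}
    and~\ref{A:connected}, if $R_0>1$, then exactly one equilibrium $g^*$ satisfies
    $\int g^*\,\rd\mu>0$, and for every $x\in\Omega$:
    \[
      \lim_{t\to\infty}u_t(x)=
      \begin{cases}
        g^*(x) & \text{if $\int u_0\,\rd\mu>0$,}\\
        0 & \text{if $u_0=0$ $\mu$-a.e.}
      \end{cases}
    \]
  \end{propenum}
\end{theorem}

\subsection{Discussion and related results}
In finite dimension, the theorem goes back to~\cite{LY}, and Hirsch~\cite{Hirsch} derived it from
the theory of monotone flows. In infinite dimension, Busenberg, Iannelli and Thieme~\cite{BIT}
treated an age-structured model whose kernel is comparable to a product. Thieme~\cite{Thieme11}
applied Lyapunov functions to a spatial model with continuous incidence and $\inf\gamma>0$.

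The closest works are~\cite{DDZ} and its extension by Delmas, Lefki and Zitt~\cite{DLZ}.
In~\cite{DDZ}, the flow is shown to preserve the order by means of invariance theorems for cones.
The Dunford--Pettis property gives the compactness of $S^2$, and the Krein--Rutman and
Perron--Jentzsch theorems supply right and left eigenvectors. The proof also calls on a theorem of
Thieme, which compares $R_0$ with the spectral bound of $T-\gamma$, and on a theorem of Newburgh on
the continuity of the spectrum. The paper~\cite{DLZ} allows other incidence rates and reducible
kernels, and describes all the equilibria through the atoms of a power compact positive operator.

None of these results is needed here. We rely on the Picard--Lindel\"of theorem, H\"older's
inequality, dominated convergence and Fatou's lemma, and everything else is proved below. We do not
use the order-preserving property of the flow, and the case $R_0=1$ needs no separate treatment. The
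ingredients, and their origins, are as follows.

\begin{description}
\item[Sub- and supersolutions] A trajectory cannot cross a subsolution, as a standard truncation of
  the vector field shows. Its upper limit is a subsolution and its lower limit is a supersolution.
  This is an instance of the method of fluctuations, see~\cite{HHG,TZ}. Two ideas are borrowed
  from~\cite[Section~4.4]{DDZ}: to put a small subsolution under the trajectory, and to compare two
  states through an operator of the form $(1-h)S$.

\item[Lower eigenvectors] We work with inequalities $Sf\geq\lambda f$ of Collatz--Wielandt type.
  Their solvability is known under weak compactness conditions, see
  Thieme~\cite[Section~5]{Thieme13}. We obtain it by normalizing a divergent Neumann series, a
  classical device for positive operators, see Bonsall~\cite{Bonsall}.

\item[Trimming] Lemma~\ref{lem:trim} turns a strict inequality into a uniform one, for a function
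  which lies below a prescribed profile. The principle that a set of small measure can be absorbed
  is familiar from the maximum principle in small domains, as used by Berestycki and
  Nirenberg~\cite{BN}. The contribution of this paper is this lemma, which we have not met
  elsewhere, and the reduction of Theorem~\ref{th:main} to it.
\end{description}

\subsection{Structure of the paper}
Section~\ref{sec:model} contains two lemmas on the differential equation, and
Section~\ref{sec:density} two lemmas on the operator $S$. They are combined in
Section~\ref{sec:longtime}, which ends with some by-products of the proof.

\section{Model analysis}\label{sec:model}

Only Assumption~\ref{A:bounded} is used in this section. We call $g\in\Delta$ a \emph{subsolution}
if $F(g)\geq0$, and a \emph{supersolution} if $F(g)\leq0$.

\subsection{Existence and lower barriers}
Theorem~\ref{th:main}~\ref{th:I} is the case $w=0$ of the next result.

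\begin{lemma}[Subsolutions are barriers]\label{lem:barrier}
  Let $u_0\in\Delta$, and let $w\leq u_0$ be a subsolution. Then~\eqref{eq:SIS} has a unique
  solution, which is global, and $w\leq u_t\leq1$ for all $t\geq0$.
\end{lemma}

\begin{proof}
  The map $F$ is Lipschitz on bounded subsets of $\Linf$, which gives uniqueness on any time
  interval. The map $\pi(g)=\min(\max(g,w),1)$ is Lipschitz from $\Linf$ to $\Delta$. Hence
  $F\circ\pi$ is globally Lipschitz, and the equation $\partial_tu_t=F(\pi(u_t))$ has a global
  solution starting from $u_0$.

  Fix $x\in\Omega$. Whenever $u_t(x)>1$, we have $\partial_tu_t(x)=-\gamma(x)<0$. Whenever
  $u_t(x)<w(x)$, the function $\pi(u_t)$ dominates $w$ and agrees with it at $x$, so that
  $\partial_tu_t(x)\geq F(w)(x)\geq0$. The real function $t\mapsto u_t(x)$ therefore cannot leave
  the interval $[w(x),1]$. Thus $\pi(u_t)=u_t$, and $u$ solves~\eqref{eq:SIS}.
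\end{proof}

\subsection{Upper and lower limits}
Given a solution $u$, we consider the pointwise limits:
\[
  \usup=\limsup_{t\to\infty}u_t
  \quad\text{and}\quad
  \uinf=\liminf_{t\to\infty}u_t.
\]

\begin{lemma}[Fluctuations]\label{lem:fluct}
  The function $\usup$ is a subsolution, and the function $\uinf$ is a supersolution.
\end{lemma}

\begin{proof}
  Let $h_n=\inf_{t\geq n}u_t$. The infimum may be taken over rational times, so $h_n\in\Delta$, and
  $h_n$ increases to $\uinf$. For $t\geq n$, we have:
  \[
    \partial_tu_t\geq(1-u_t)\,Th_n-\gamma u_t=Th_n-(\gamma+Th_n)\,u_t.
  \]
  At each point of $\Omega$, this is a scalar linear differential inequality with constant
  coefficients, and $\gamma+Th_n>0$. Integrating it gives $\uinf\geq Th_n/(\gamma+Th_n)$, that is,
  $(1-\uinf)\,Th_n\leq\gamma\uinf$. By dominated convergence, $F(\uinf)\leq0$. The same argument
  with $\sup_{t\geq n}u_t$ and reversed inequalities gives $F(\usup)\geq0$.
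\end{proof}

\section{Kernels with density}\label{sec:density}

From now on, Assumption~\ref{A:density} holds. By H\"older's inequality,
$\norm{Sf}\leq C\norm{f}_{L^p(\mu)}$ for some constant $C$, where $p=q/(q-1)$. As $\mu$ is finite,
every bounded sequence $(f_n)$ in $\Linf$ satisfies:
\begin{equation}\label{eq:small}
  f_n\to0\quad\mu\text{-a.e.}
  \quad\Longrightarrow\quad
  \norm{Sf_n}\to0.
\end{equation}
In this section, $P$ is an operator of the form $Pf=(1-h)\,Sf$, with $h\in\Delta$. It is linear and
positive, and it also satisfies~\eqref{eq:small}. The choice $h=0$ gives $P=S$.

\begin{definition}
  We say that $P$ \emph{expands} $f$ if $f\in\Linf_+\setminus\{0\}$ and $Pf(x)>f(x)$ at every point
  $x$ where $f(x)>0$.
\end{definition}

\subsection{The trimming lemma}

\begin{lemma}[Trimming]\label{lem:trim}
  Suppose that $P$ expands $f$, and let $a\in\Linf_+$ be positive $\mu$-a.e.\ on $\{f>0\}$. Then
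  there exist $\lambda>1$ and $v\in\Linf_+\setminus\{0\}$ such that:
  \[
    v\leq a \quad\text{and}\quad Pv\geq\lambda v.
  \]
\end{lemma}

\begin{proof}
  Let $D=\{f>0\}$. For $\delta,\varepsilon>0$, consider the set where the gain $Pf-f$ is small and
  the set where $a$ is small:
  \[
    B=D\cap\{Pf<f+3\delta\}
    \quad\text{and}\quad
    E=\{a<\varepsilon f\}.
  \]
  As $\delta$ decreases to $0$, $B$ decreases to the empty set. As $\varepsilon$ decreases to $0$,
  $E$ decreases to the null set $D\cap\{a=0\}$. By~\eqref{eq:small}, we can fix first $\delta$ and
  then $\varepsilon$ so that:
  \[
    B\neq D,\qquad P\ind_B\leq1/3,\qquad P(f\ind_E)\leq\delta.
  \]
  Set $z=f-f\ind_E-3\delta\ind_B$. We have $Pf\geq z+3\delta$ on $D$: use $Pf\geq f$ on $B$, and
  $Pf\geq f+3\delta$ on $D\setminus B$. Hence the positive part $z^+$ satisfies:
  \[
    P(z^+)\geq Pz\geq Pf-2\delta\geq z+\delta\qquad\text{on $D$.}
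  \]
  Since $z^+\leq f$, the function $z^+$ vanishes outside $D$, and we get $P(z^+)\geq\lambda z^+$
  everywhere, with $\lambda=1+\delta/\norm{f}$. On the non-empty set $D\setminus B$, we have
  $P(z^+)\geq Pf-2\delta>0$, so $z^+\neq0$. Finally, $v=\varepsilon z^+$ satisfies
  $v\leq\varepsilon f\ind_{E^c}\leq a$.
\end{proof}

\subsection{The basic reproduction number}

\begin{lemma}[Criterion for $R_0>1$]\label{lem:R0}
  We have $R_0>1$ if and only if $S$ expands some function.
\end{lemma}

\begin{proof}
  If $S$ expands some function, Lemma~\ref{lem:trim} with $a=1$ gives $\lambda>1$ and
  $v\in\Linf_+\setminus\{0\}$ with $Sv\geq\lambda v$. Then $S^nv\geq\lambda^nv$ for all $n$, and
  $R_0\geq\lambda$.

  Conversely, let $1<\lambda<R_0$ and $s_n=\sum_{j=0}^n\lambda^{-j}S^j1$. Since $S$ is positive,
  $\norm{S^n1}=\norm{S^n}$, and so $\norm{s_n}\geq\lambda^{-n}\norm{S^n}\to\infty$. Moreover,
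  $Ss_n=\lambda(s_{n+1}-1)\geq\lambda(s_n-1)$. The functions $f_n=s_n/\norm{s_n}$ thus belong to
  $\Delta$, have norm $1$, and satisfy:
  \begin{equation}\label{eq:approx}
    \lambda f_n\leq Sf_n+\lambda/\norm{s_n}.
  \end{equation}
  Let $f=\limsup_nf_n$. Fatou's lemma, applied to $1-f_n$, gives $\limsup_nSf_n\leq Sf$, whence
  $\lambda f\leq Sf$. If $f$ were zero, then by~\eqref{eq:small} the right-hand side
  of~\eqref{eq:approx} would tend to $0$ uniformly, although $\norm{f_n}=1$. So $f\neq0$, and $S$
  expands $f$.
\end{proof}

\section{Long time behavior when the kernel has a density}\label{sec:longtime}

The following computation links the two previous sections.

\begin{lemma}[Excess of a subsolution]\label{lem:excess}
  Let $g$ be a subsolution and $h$ a supersolution. If $g(x)>h(x)$ for some $x$, then $(1-h)S$
  expands $f=\gamma\,(g-h)^+$.
\end{lemma}

\begin{proof}
  At a point where $g>h$, we have $Tg\geq\gamma g>0$, and therefore:
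  \[
    f=\gamma g-\gamma h\leq(1-g)\,Tg-(1-h)\,Th<(1-h)\,T(g-h)\leq(1-h)\,Sf. \qedhere
  \]
\end{proof}

\subsection{Critical and sub-critical regimes: $R_0\leq1$}

\begin{proof}[Proof of Theorem~\ref{th:main}~\ref{th:II}]
  By Lemma~\ref{lem:fluct}, $\usup$ is a subsolution. If it is positive at some point, then
  Lemma~\ref{lem:excess} with $h=0$ shows that $S$ expands $\gamma\usup$, and Lemma~\ref{lem:R0}
  gives $R_0>1$. So $R_0\leq1$ forces $\usup=0$.
\end{proof}

\subsection{Super-critical regime: $R_0>1$}
Let $u$ be a solution of~\eqref{eq:SIS}. We bound $\uinf$ from below using the state $u_1$ at time
$1$. The first two statements require neither connectivity nor any condition on~$R_0$.

\begin{lemma}[Persistence]\label{lem:persist}
  Let $\lambda>1$ and $v\in\Linf_+$ satisfy $v\leq\gamma u_1$ and $Sv\geq\lambda v$. Then
  $cv\leq\gamma\uinf$, where $c=1-1/\lambda$.
\end{lemma}

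\begin{proof}
  The function $w=cv/\gamma$ satisfies $0\leq w\leq cu_1$. In particular, $w\leq u_1$ and
  $1-w\geq1/\lambda$. It is a subsolution, since $(1-w)\,Tw\geq c\,Sv/\lambda\geq cv=\gamma w$.
  Lemma~\ref{lem:barrier}, applied from time $1$, gives $w\leq u_t$ for all $t\geq1$.
\end{proof}

\begin{proposition}[The lower limit dominates subsolutions]\label{prop:dominate}
  Let $g$ be a subsolution. If $u_1$ is positive $\mu$-a.e.\ on $\{g>0\}$, then $g\leq\uinf$.
\end{proposition}

\begin{proof}
  Suppose not, and set $P=(1-\uinf)S$. By Lemmas~\ref{lem:fluct} and~\ref{lem:excess}, $P$ expands
  $\gamma\,(g-\uinf)^+$. Lemma~\ref{lem:trim} with $a=\gamma u_1$ gives $\lambda>1$ and
  $v\in\Linf_+\setminus\{0\}$ such that $v\leq\gamma u_1$ and $Sv\geq Pv\geq\lambda v$. By
  Lemma~\ref{lem:persist}, $cv\leq\gamma\uinf$ for some $c>0$. Since $\uinf$ is a supersolution, we
  also have $P(\gamma\uinf)=(1-\uinf)\,T\uinf\leq\gamma\uinf$. Thus, for all $n$:
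  \[
    c\lambda^nv\leq P^n(cv)\leq P^n(\gamma\uinf)\leq\gamma\uinf.
  \]
  This is impossible, as $v\neq0$ and $\lambda>1$.
\end{proof}

Connectivity enters only through the next lemma, which is the usual argument for a strong maximum
principle.

\begin{lemma}[Positivity]\label{lem:positive}
  Under Assumption~\ref{A:connected}, if $\int u_0\,\rd\mu>0$, then $u_1>0$ $\mu$-a.e.
\end{lemma}

\begin{proof}
  Let $A=\{u_1=0\}$. For $x\in A$, the non-negative function $t\mapsto u_t(x)$ has a minimum at
  $t=1$. Its derivative there, which equals $Tu_1(x)$, is therefore zero. This means that:
  \begin{equation}\label{eq:closed}
    \kappa(x,A^c)=0\qquad\text{for all $x\in A$.}
  \end{equation}
  From $\partial_tu_t\geq-\gamma u_t$ we get $u_1\geq\ee^{-\gamma}u_0$, so $\mu(A^c)>0$.
  Assumption~\ref{A:connected} and~\eqref{eq:closed} then give $\mu(A)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}~\ref{th:III}]
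  Let $u_0\in\Delta$ have a positive integral. (The constant $1$ is such a function, since $R_0>1$
  excludes $\mu=0$.) By Lemma~\ref{lem:positive} and Proposition~\ref{prop:dominate}, $\uinf$
  dominates every subsolution. By Lemma~\ref{lem:fluct}, this applies to $\usup$, so $u_t$ converges
  at every point. The limit is both a subsolution and a supersolution, hence an equilibrium. It is
  the largest subsolution, so it does not depend on $u_0$. We call it $g^*$.

  Since $R_0>1$, the operator $S$ expands some function by Lemma~\ref{lem:R0}.
  Lemma~\ref{lem:trim} with $P=S$ and $a=\gamma u_1$, followed by Lemma~\ref{lem:persist}, shows
  that $g^*\neq0$. As $Tg^*\geq\gamma g^*$, we have $Tg^*\neq0$, and so $\int g^*\,\rd\mu>0$. Any
  equilibrium with a positive integral is a constant solution which converges to $g^*$, and thus it
  equals $g^*$.

  Finally, if $u_0=0$ $\mu$-a.e., then $T(\ee^{-\gamma t}u_0)=0$ for all $t$. The solution is then
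  $u_t=\ee^{-\gamma t}u_0$, which tends to $0$ at every point.
\end{proof}

\subsection{Complements}
The proof of Theorem~\ref{th:main} is complete. We record three by-products.

\begin{remark}[Uniform integrability]
  Condition~\eqref{eq:Lq} served only to show that $S$ is bounded and satisfies~\eqref{eq:small}.
  Both properties hold as soon as the family $(k(x,\cdot)/\gamma)_{x\in\Omega}$ is uniformly
  integrable with respect to $\mu$, because for every $M>0$:
  \[
    \norm{Sf}\leq M\int_\Omega\abs{f}\,\rd\mu
    +\norm{f}\,\sup_{x\in\Omega}\int_{\{k(x,\cdot)>M\gamma\}}\frac{k(x,y)}{\gamma(y)}\,\mu(\rd y).
  \]
  Theorem~\ref{th:main} is therefore valid under this weaker condition. Some condition is needed,
  since~\cite[Section~4.5]{DDZ} exhibits endemic equilibria with $R_0=1$.
\end{remark}

\begin{remark}[Kernels which are not connected]
  Even without Assumption~\ref{A:connected}, every solution converges pointwise to an equilibrium.
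  Indeed, \eqref{eq:closed} still holds for $A=\{u_1=0\}$. So $m(t)=\norm{u_t\ind_A}$ satisfies
  $m(t)\leq\norm{T}\int_1^tm(s)\,\rd s$ for $t\geq1$, and it vanishes there by Gr\"onwall's
  inequality. Hence $\usup=0$ on $A$, and Proposition~\ref{prop:dominate} gives $\usup\leq\uinf$.
  This recovers~\cite[Theorem~1]{DLZ} for the incidence $(1-u)\,Tu$.
\end{remark}

\begin{remark}[Uniform convergence]
  Let $g$ be the limit of $u_t$, and $d_t=u_t-g$. By~\eqref{eq:small},
  $\norm{Td_t}=\norm{S(\gamma d_t)}\to0$. Since $\partial_td_t=(1-u_t)\,Td_t-(\gamma+Tg)\,d_t$, we
  have for $t\geq s$:
  \[
    \abs{d_t}\leq\ee^{-\gamma(t-s)}+\gamma^{-1}\sup_{r\geq s}\norm{Td_r}.
  \]
  The convergence is thus uniform on every set where $\gamma$ has a positive lower bound, as
  in~\cite[Section~4.6]{DDZ}.
\end{remark}

\end{document}
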